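\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\ff}{{\bf f}}

\begin{document}

\begin{center} \large \bf Elliptic fibrations, Halphen pencils and Fano models
\\ of the intersection of a quadric and a cubic
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.5cm}

\begin{quote}\small
We classify the rational fibrations with fibres of Kodaira dimension zero on a general complete intersection $V$ of a quadric and a cubic in $\PP^5$. Up to a birational self-map, each of them is the projection from a three-dimensional subspace, or from a plane that meets $V$ in a conic or a cubic. The centre of the projection is unique up to automorphisms of $V$. We also find all Fano three-folds with canonical singularities that are birational to $V$. Besides $V$, they are sextic double solids attached to lines and hypersurfaces of degree 12 in $\PP(1,1,1,4,6)$ attached to conics.

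Bibliography: 17 items.
\end{quote}

\section*{Introduction}

{\bf 0.1. Statement of the results.} Let $V\subset\PP^5$ be a non-singular complex three-fold cut out by a quadric $Q$ and a cubic. The group $\Pic V$ is generated by the hyperplane class $H=-K_V$, and $H^3=6$. We take $V$ to be general, that is, to lie in the Zariski open set described in Subsection 1.1.

Iskovskikh and Pukhlikov proved that $V$ is birationally rigid. Thus it has no fibrations with fibres of negative Kodaira dimension, and no other Fano model of Picard number 1 with ${\mathbb Q}$-factorial terminal singularities. We solve the two problems that come next: to find all fibrations with fibres of Kodaira dimension zero, and all Fano models with canonical singularities.

By a {\it fibration} we mean a dominant rational map from $V$ to a curve or a surface with irreducible general fibre. Fibrations that differ by a birational map of the bases are identified. The Kodaira dimension of a fibre is that of its non-singular projective model. For a linear subspace $P\subset\PP^5$ let $|H-P|$ be the system of sections of $V$ by the hyperplanes containing $P$, and let $\pi_P$ be the projection of $V$ from $P$. Call $P$ {\it admissible} if either $\dim P=3$, or $P$ is a plane that meets $V$ in a curve of degree 2 or 3.

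{\bf Theorem 0.1.} (i) {\it For an admissible subspace $P$ the map $\pi_P$ is a fibration. Its general fibre is birational to a K3 surface if $\dim P=3$, and is a curve of genus 1 if $\dim P=2$.}

(ii) {\it Every fibration on $V$ with fibres of Kodaira dimension zero has the form $\pi_P\circ\chi$, where $P$ is admissible and $\chi\in\Bir V$.}

(iii) {\it The fibration determines $P$ up to the action of $\Aut V$.}

Two constructions give Fano models. For a line $L\subset V$ the map $\pi_L$ has degree 2, and its Stein factorization is a double cover $X_L\to\PP^3$ branched over a sextic. Next, let $C\subset V$ be a conic, non-singular or a pair of lines, whose plane $P$ lies in $Q$. The line residual to $C$ in $P\cap V$ gives a rational section of $\pi_P$. We will see that the minimal Weierstrass equation of $\pi_P$ has the form
\begin{equation}\label{weier}
w^2=z^3+g_8(x_0,x_1,x_2)\,z+g_{12}(x_0,x_1,x_2),
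\end{equation}
and so defines a hypersurface $X_C\subset\PP(1,1,1,4,6)$ of degree 12.

{\bf Theorem 0.2.} {\it The Fano three-folds with canonical singularities that are birational to $V$ are, up to isomorphism, precisely $V$, the three-folds $X_L$ and the three-folds $X_C$.}

No assumption is made here on the Picard number or on ${\mathbb Q}$-factoriality. The anticanonical degrees that occur are $6$, $2$ and $\frac12$. For example, no quartic with canonical singularities is birational to $V$.

By Theorem 0.1, $V$ has no pencils of abelian, Enriques or bielliptic surfaces. Applied to the relative Iitaka fibration, the theorem also shows that a fibration into surfaces of Kodaira dimension 1 factors through some $\pi_P\circ\chi$ with $\dim P=2$. So it accounts for all fibrations whose fibres are not of general type.\vspace{0.3cm}

{\bf 0.2. Crepant divisors.} Let $\Sigma\subset|nH|$ be a mobile linear system; we call $n=n[\Sigma]\geqslant1$ its {\it degree}. The system is {\it canonical} if
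$$
\ord_E\Sigma\leqslant n\cdot a(E)
$$
for every exceptional divisor $E$ over $V$, where $a(E)$ is the discrepancy. The divisors that give equality are {\it crepant}. We say that $\Sigma$ is {\it composed with} a pencil if the rational map given by $\Sigma$ is constant on a general member of the pencil. For an irreducible curve $C\subset V$ let $E_C$ be the divisor obtained by blowing up its generic point. Both theorems above are deduced from the following one.

{\bf Theorem 0.3.} {\it Let $\Sigma$ be a canonical mobile system that is not composed with a pencil of hyperplane sections. Then there is a reduced plane curve $C\subset V$, possibly empty, such that the crepant divisors of $\Sigma$ are exactly the divisors $E_{C_i}$, where $C_i$ runs through the components of $C$.}\vspace{0.3cm}

{\bf 0.3. Plan of the paper.} In \S 1 we state the conditions of general position and derive Theorems 0.1 and 0.2 from Theorem 0.3. The proof of the latter occupies the other two sections. In \S 2 we describe the crepant divisors whose centres are curves, and in \S 3 we show that no crepant divisor has a point as its centre.\vspace{0.3cm}

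{\bf 0.4. Earlier work.} The model for Theorem 0.1 is the theorem of Bertini and Dolgachev \cite{Do}, which reduces every elliptic pencil on the plane to a Halphen pencil by a Cremona transformation. Pencils of varieties of Kodaira dimension zero are therefore called Halphen pencils.

There are four classical types of non-singular birationally rigid Fano three-folds: the sextic double solid, the quartic, the double quadric and the variety $V$. For the first three, fibrations of Kodaira dimension zero and canonical Fano models were studied by Cheltsov \cite{Ch00,Ch03}. Halphen pencils on all non-singular quartics were classified by Cheltsov and Karzhemanov \cite{ChK}. For general members of the 95 families of weighted hypersurfaces the fibrations were classified by Ryder, Cheltsov and Park \cite{Ry,Ch07,ChP}. All these varieties have anticanonical degree at most 4, so that the $4n^2$-inequality controls their non-singular points. On $V$ it does not. For this reason the proof of rigidity, begun in \cite{Is}, was completed only in \cite{Pu89}; see \cite[Chapter 3]{IP}. To our knowledge, neither the fibrations nor the canonical Fano models of $V$ have been classified before.

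Theorem 0.3 is the borderline case of the exclusion of maximal singularities on $V$, and several of our tools come from that subject. Test classes and restriction to K3 surfaces with a negative definite base curve are used in \cite{IP,ChP}. The division into cases in \S 3, and the plane used in Subsection 3.4, come from \cite{IP} and \cite[\S 4]{ChG}. The argument of Subsection 3.3, together with Lemma 3.1, adapts to a non-singular point the one given by Pukhlikov \cite[\S 3]{Pu24} for a double point of a quartic. There one erases arrows in the graph of the divisor, finds a line from the multiplicities at two infinitely near points, and bounds the coefficient of that line.

In the borderline case one must also deal with curves of degree 6, with unions of curves and with infinitely near curves. Most of these configurations are handled by a single bound for the Picard lattices of hyperplane sections, the condition (G4) below. We make no claim about special non-singular $V$. Special quartics are known to carry additional Halphen pencils \cite{ChK}.

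\section{Projections and Fano models}

This section fixes the meaning of the word ``general'' and collects the facts about lines and planes that are used later. It then proves Theorems 0.1 and 0.2, assuming Theorem 0.3.\vspace{0.3cm}

{\bf 1.1. Conditions of general position.} Since $\Pic V={\mathbb Z}H$, the hyperplane sections of $V$ are reduced and irreducible, and no surface on $V$ lies in a three-dimensional subspace. Their singularities are isolated, because ${\cal N}_{V/\PP^5}(-1)$ is ample. If a hyperplane section $S$ has at most Du Val points, its minimal resolution $\widetilde S$ is a K3 surface. Let $\rho(S)$ be the rank of the subgroup of $\Pic\widetilde S$ generated by $H$ and by the non-singular rational curves $C$ with $0\leqslant(H\cdot C)\leqslant6$. We impose four conditions.

\noindent(G1) The quadric $Q$ is non-singular, and ${\cal N}_{L/V}\cong\OO\oplus\OO(-1)$ for every line $L\subset V$.

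\noindent(G2) No three coplanar lines on $V$ have a common point.

\noindent(G3) If two lines $L_1,L_2\subset V$ meet at $p$, then for at least one $i$ the fibre at $p$ of the subbundle $\OO\subset{\cal N}_{L_i/V}$ is not the direction of the other line.

\noindent(G4) Every hyperplane section $S$ has at most Du Val points and satisfies $\rho(S)\leqslant6$. All but finitely many of them satisfy $\rho(S)\leqslant5$.

{\bf Proposition 1.1.} {\it The conditions {\rm (G1)--(G4)} hold on a non-empty Zariski open subset of the space of pairs of equations.}

{\bf Proof.} Lines in $\PP^5$ form a non-singular variety of dimension 8, and each line imposes 7 independent linear conditions on the equations. By generic smoothness, $h^0({\cal N}_{L/V})=1$ for all lines on a general $V$. This bundle has degree $-1$, which gives (G1).

Pairs of distinct meeting lines form a non-singular variety of dimension 13, and each pair imposes 12 conditions. So for a general $V$ the scheme of such pairs on $V$ has one-dimensional tangent spaces. If (G3) failed, arbitrary first order deformations of $L_1$ and $L_2$ in $V$ would continue to meet, and the tangent space would have dimension 2. The triples of lines in (G2) depend on 14 parameters and impose $6+9=15$ conditions.

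For (G4) fix a hyperplane $h$. As $h$ varies in a homogeneous space of dimension 5, it suffices to show for $S=V\cap h$ that a non-Du Val point occurs in codimension $\geqslant6$, and that $\rho(S)\geqslant k$ occurs in codimension $\geqslant k-1$.

The quadric $Q\cap h$ has rank at least 4. If its vertex lies on $S$, the local equation of $S$ there has quadratic part of rank $\geqslant2$, and the point is of type $A$. At a non-singular point of $Q\cap h$ the cubic has an arbitrary 3-jet. An isolated singularity is of type $A$ or $D$ except in two cases. In the first, the quadratic part vanishes, which makes $4+6$ conditions. In the second, it has rank 1 and the cubic part restricts to a cube (possibly zero) on its kernel, which makes $4+3+2$ conditions. The point has 3 parameters, so the codimension is at least 6.

The sextics of type $(2,3)$ in $h$ with at most Du Val points form a family of dimension 43. By the Torelli theorem, the fibres of its period map to the 19-dimensional moduli space of K3 surfaces of degree 6 are orbits of the 24-dimensional group ${\rm PGL}_5$. In the moduli space, the surfaces of Picard number $\geqslant k$ form a countable union of subvarieties of codimension $k-1$. The locus $\rho(S)\geqslant k$ lies in the preimage of this union. It is constructible, since curves of degree $\leqslant6$ form a bounded family. Hence its codimension is at least $k-1$. Q.E.D.

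We use the rigidity theorem in the following form.

{\bf Theorem 1.1} (Iskovskikh, Pukhlikov \cite[Chapter 3]{IP}). {\it For $V$ in a non-empty Zariski open set the following holds. Let ${\cal B}$ consist of the lines on $V$ and of the non-singular conics on $V$ whose planes lie in $Q$. If a mobile system $\Sigma$ is not canonical, then $\mult_B\Sigma>n[\Sigma]$ for some $B\in{\cal B}$. For each $B\in{\cal B}$ there is an involution $\tau_B\in\Bir V$ with $\pi_{\langle B\rangle}\circ\tau_B=\pi_{\langle B\rangle}$, such that $n[(\tau_B)_*\Sigma]<n[\Sigma]$ whenever $\mult_B\Sigma>n[\Sigma]$.}

In particular, every mobile system is made canonical by a suitable birational self-map. From now on $V$ satisfies (G1)--(G4) and Theorem 1.1.\vspace{0.3cm}

{\bf 1.2. Lines and planes.} Let $Y_L\to V$ be the blow up of a line $L$. By (G1) its exceptional divisor is $E_L\cong{\mathbb F}_1$. Denote a fibre of $E_L$ by $\ff$ and the negative section by $\sigma$; the latter corresponds to $\OO\subset{\cal N}_{L/V}$. For any number $\mu$ we have
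\begin{equation}\label{line}
\begin{array}{c}
(H-\mu E_L)|_{E_L}\equiv\mu\sigma+(1+\mu)\ff,\\[3pt]
(H-\mu E_L)^2\cdot(H-E_L)=6-2\mu-2\mu^2 .
\end{array}
\end{equation}
The class $-K_{Y_L}=H-E_L$ is free, is ample on $E_L$, and gives the map $\pi_L$ of degree 2.

{\bf Lemma 1.1.} {\it Let $P$ be a plane, $\Gamma$ the scheme $P\cap V$, and $R\in|H-P|$ a general surface.}

(i) {\it The one-dimensional components of $\Gamma$ are generically reduced, and $R$ is non-singular.}

(ii) {\it If $P$ is admissible, then $\Gamma$ is a reduced conic or cubic, and $|H-P|$ restricts to $\Gamma+|F|$ on $R$, where $|F|$ is an elliptic pencil.}

{\bf Proof.} (i) A non-reduced component would be a line $L$ with $P\subset T_xV$ for all $x\in L$. Then $\OO(1)\subset{\cal N}_{L/V}$, contrary to (G1). So $P\subset T_xV$ for only finitely many $x\in\Gamma$, and the members of the net that are singular at such a point form a pencil. At any other point of $\Gamma$ at most one member is singular. Now apply Bertini's theorem.

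(ii) If $P\subset Q$, then $\Gamma$ is a cubic, and otherwise $\Gamma=P\cap Q$. As $\Gamma$ is the base scheme of the net, $|F|=|H-\Gamma|$ is a complete free pencil on the K3 surface $R$. Such a pencil is elliptic. Q.E.D.

Together with (G4), this proves Theorem 0.1 (i).\vspace{0.3cm}

{\bf 1.3. Classification of fibrations.} Let $\Sigma\subset|nH|$ be canonical. Choose a birational morphism $\varphi\colon W\to V$ from a non-singular projective three-fold on which the strict transform $\Sigma_W$ is free. Then
\begin{equation}\label{adj}
nK_W+\Sigma_W\sim nA,
\end{equation}
where $A$ is an effective $\varphi$-exceptional ${\mathbb Q}$-divisor. All crepant divisors appear on $W$: they are the $\varphi$-exceptional divisors that are not in the support of $A$.

Suppose that $\Sigma$ is not composed with a pencil of hyperplane sections, and let $C$ be the curve given by Theorem 0.3. Put
$$
{\cal R}(C)=\bigoplus_{k\geqslant0}{\cal R}_k,\qquad
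{\cal R}_k=\{s\in H^0(V,kH)\mid\mult_{C_i}s\geqslant k\ \mbox{for all}\ i\}.
$$
For a large integer $c$, the class $\frac1n\Sigma_W+cA$ is the sum of $\varphi^*H-\sum E_{C_i}$ and a positive combination of the remaining exceptional divisors. Hence for $k$ divisible by $n$
\begin{equation}\label{ring}
H^0\left(W,k\left(\tfrac1n\Sigma_W+cA\right)\right)={\cal R}_k.
\end{equation}

{\bf Proof of Theorem 0.1 (ii).} Let $\psi$ be a fibration with fibres of Kodaira dimension zero. Let $\Sigma$ be the mobile system obtained from a very ample system on its base. After composing $\psi$ with a birational self-map, we may assume that $\Sigma$ is canonical. If $\Sigma$ is composed with a pencil $|H-P|$, then $\psi=\pi_P$, since both maps have irreducible general fibres.

Otherwise let $\Phi\subset W$ be a general fibre of $\psi\circ\varphi$. The class $\Sigma_W|_\Phi$ is trivial, and $nA|_\Phi\sim nK_\Phi$. By (\ref{ring}), the restriction of ${\cal R}_k$ to $\Phi$ lies in $H^0(\Phi,kcK_\Phi)$, a space of dimension at most 1. Now ${\cal R}_k$ contains all products of $k$ linear forms that vanish on $C$. So the projection from $P=\langle C\rangle$ is constant on $\Phi$. If $C$ is empty or a line, this projection is generically finite, which is impossible. Therefore $P$ is an admissible plane and $\psi=\pi_P$. Q.E.D.\vspace{0.3cm}

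{\bf 1.4. Uniqueness of the centre.} We prove Theorem 0.1 (iii). First observe that {\it a canonical system has the least degree in its $\Bir V$-orbit}. Indeed, given $\chi\in\Bir V$, choose $W$ so that $\chi\circ\varphi$ is a morphism. Pushing (\ref{adj}) forward by that morphism gives $n[\chi_*\Sigma]\geqslant n$.

Assume that the fibrations $\pi_{P'}\circ\chi$ and $\pi_P$ coincide, with $P$ and $P'$ admissible. We claim that
\begin{equation}\label{nets}
\chi_*|H-P|=|H-P'|.
\end{equation}
For pencils this is clear. For planes, $\chi_*|H-P|$ is the pull back by $\pi_{P'}$ of a mobile net of plane curves of some degree $k$. It has degree $k$, because $\pi_{P'}$ maps no surface to a point.

Its multiplicity along any curve $B$ is at most $k$. If $B\subset P'$, this holds because, by Lemma 1.1, $\pi_{P'}$ maps a general fibre of $E_B$ onto a line. If $B\not\subset P'$, the multiplicity is zero unless $\pi_{P'}(B)$ is a point $b$. In that case every line through $b$ pulls back to a hyperplane section, which has multiplicity 1 along $B$. A binary form is a product of linear forms, so the pull back of any curve has the same multiplicity along $B$ as the curve has at $b$. By Theorem 1.1, the system $\chi_*|H-P|$ is canonical. The observation above gives $k=1$, which is (\ref{nets}).

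Now use induction on the degree $m$ of $\Theta=\chi^{-1}_*|H|$. If $m=1$, then $\chi\in\Aut V$ and $\chi(P)=P'$. Let $m\geqslant2$. Consider the system spanned by the sums of a member of $\Theta$ and $2m$ members of $|H-P|$. It has degree $3m$, and its transform by $\chi$ has degree $2m+1$. So it is not canonical, and for some $B\in{\cal B}$
$$
\mult_B\Theta+2m\mult_B|H-P|>3m.
$$
Here $\mult_B\Theta\leqslant\sqrt6\,m$ and $\mult_B|H-P|\leqslant1$. Hence $B\subset P$ and $\mult_B\Theta>m$. Then $\pi_P\circ\tau_B=\pi_P$, and replacing $\chi$ by $\chi\circ\tau_B$ lowers $m$. Q.E.D.\vspace{0.3cm}

{\bf 1.5. Proof of Theorem 0.2.} Let $V\dashrightarrow V'$ be a birational map to a Fano three-fold with canonical singularities. Let $\Sigma$ be the strict transform of a very ample system $|-n'K_{V'}|$. We may assume that $\Sigma$ is canonical.

We have $K_W+\frac1{n'}\Sigma_W\sim_{\mathbb Q}A'$, where $A'$ is effective and exceptional over $V'$. Neither $A$ nor $A'$ is big, and their classes differ by a multiple of the big class $\Sigma_W$. So $n=n'$ and $A=A'$. For sufficiently divisible $k$, the formula (\ref{ring}) now reads $H^0(V',-kK_{V'})={\cal R}_k$. Thus $V'\cong\Proj{\cal R}(C)$, and it remains to go through the plane curves $C$.

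If $C$ is empty, we get $V$. If $C=L$ is a line, we get the anticanonical model $X_L$ of $Y_L$. It has canonical singularities, since $Y_L\to X_L$ is crepant. The branch surface is a sextic, since $-K_{X_L}$ is the pull back of $\OO_{\PP^3}(1)$.

Let $\deg C\geqslant2$, $P=\langle C\rangle$ and $\Gamma=P\cap V$. If $C=\Gamma$, the elements of ${\cal R}_k$ cut out divisors of $k\Gamma+|kF|$ on $R$. Then $\dim\Proj{\cal R}(C)\leqslant2$, which is impossible. So $C$ is a conic, $P\subset Q$, and $\Gamma=C+L$ for a line $L$.

Blow up the components of $C$ one after another, and then $L$. All these curves are non-singular and lie on the non-singular surface $R$, so each blow up removes one component of the base scheme $\Gamma$. We obtain a non-singular three-fold $Y$ and an elliptic fibration $\pi\colon Y\to\PP^2$ with $-K_Y=\pi^*\OO(1)$. On $R$ we have $(F\cdot\Gamma_i)=\deg\Gamma_i$ for each component $\Gamma_i$ of $\Gamma$. So all exceptional divisors dominate $\PP^2$, and the last one, $T$, is a rational section. In particular, $\pi$ maps no divisor to a point. Also
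$$
{\cal R}_k=H^0\bigl(Y,\pi^*\OO(k)\otimes\OO_Y(kT)\bigr).
$$

Over each codimension one point of $\PP^2$ the variety $Y$ is a regular, relatively minimal model of an elliptic curve, and $K_{Y/\PP^2}=\pi^*\OO(2)$. Hence the minimal Weierstrass equation has the form (\ref{weier}), and outside a finite subset of $\PP^2$
$$
\pi_*\OO_Y(kT)=\OO\oplus\OO(-4)\oplus\OO(-6)\oplus\dots\oplus\OO(-2k).
$$
The summands correspond to $1,z,w,z^2,zw,\dots$ The preimage of the finite set has codimension 2 in $Y$. Therefore ${\cal R}(C)$ is the coordinate ring of $X_C$.

Finally, we check that every $X_C$ has canonical singularities. The Weierstrass model ${\cal W}\to\PP^2$ is normal and Gorenstein, and $-K_{\cal W}$ is the pull back of $\OO(1)$. The birational map $Y\dashrightarrow{\cal W}$ extracts no divisors. On a common resolution, the pull backs of $K_Y$ and $K_{\cal W}$ are thus linearly equivalent and differ by a divisor exceptional over ${\cal W}$. So they are equal, and ${\cal W}$ has canonical singularities. Its zero section is a plane in the non-singular locus with normal bundle $\OO(-2)$. Contracting it to a point of type $\frac12(1,1,1)$ gives $X_C$. By adjunction $-K_{X_C}=\OO(1)$ is ample. Q.E.D.

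\section{Crepant divisors over curves}

Here we prove the part of Theorem 0.3 that concerns divisors with one-dimensional centres. In this section and the next, $\Sigma\subset|nH|$ is a canonical mobile system that is not composed with a pencil of hyperplane sections. We put $M=\frac1n\Sigma$. Multiplicities, restrictions and strict transforms of $M$ are those of a general member of $\Sigma$, divided by $n$.\vspace{0.3cm}

{\bf 2.1. Two facts about K3 surfaces.} The bounds in (G4) enter the proof through the next two lemmas.

{\bf Lemma 2.1.} {\it Let $S$ be a hyperplane section with $\rho(S)\leqslant5$. Let $D$ be an effective divisor on $\widetilde S$ with $h^0(D)=1$ and $(H\cdot D)\leqslant6$. Then the components of $D$ have a negative definite intersection matrix. In particular, no effective divisor supported on them moves.}

{\bf Proof.} By the Riemann--Roch theorem, $(D')^2\leqslant-2$ whenever $0<D'\leqslant D$. So the components of $D$ are $(-2)$-curves, and their intersection graph has neither multiple edges nor cycles. If the matrix is not negative definite, the graph contains an extended Dynkin diagram of type $\widetilde D$ or $\widetilde E$. Such a diagram has at least 5 vertices. The corresponding curves are linearly independent in $\Pic\widetilde S$, because the kernel of their intersection form is spanned by an effective divisor. Their span is negative semidefinite, so it does not contain $H$. Hence $\rho(S)\geqslant6$, a contradiction. Q.E.D.

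The second lemma is well known, see \cite{Ni}; we include a short proof.

{\bf Lemma 2.2.} {\it Let $\overline S$ be a projective surface obtained from a K3 surface by contracting at most five $(-2)$-curves. Then the divisor class group of $\overline S$ is torsion free.}

{\bf Proof.} A class of order $k\geqslant2$ gives a connected cover $S'\to\overline S$ of degree $k$, \'etale over the non-singular locus. The surface $S'$ has at most Du Val points and trivial canonical class, so its orbifold Euler number is at most 24. That number is $k$ times the orbifold Euler number of $\overline S$. The latter is at least $24-2\cdot5=14$, a contradiction. Q.E.D.\vspace{0.3cm}

{\bf 2.2. The crepant scheme.} Since $\Sigma$ is canonical, $\mult_CM\leqslant1$ for every irreducible curve $C$. Call $C$ {\it crepant} if equality holds, that is, if $E_C$ is crepant.

Let $E$ be a crepant divisor whose centre is a curve $C$. Blow up the successive centres of $E$ over the generic point of $C$. The multiplicities of $M$ along them are at most 1, so $E$ can be crepant only if all of them equal 1. Thus $C$ is crepant. If $E\neq E_C$, the centre of $E$ on $E_C$ is a curve $C'$ along which $M$ has multiplicity 1. Intersecting with a general fibre of $E_C$ shows that $C'$ is a rational section, and that it is the only horizontal curve of multiplicity 1. It defines a double structure on $C$ at the generic point.

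Let $\Delta\subset V$ be the subscheme of pure dimension one, without embedded points, that is supported on the crepant curves and is defined as follows. It has the double structure along $C$ if such a section $C'$ exists, and is reduced along $C$ otherwise. Our aim in this section is to show that {\it $\Delta$ is a reduced plane curve or is empty.}

{\bf Proposition 2.1.} (i) {\it For every point $p\in V$ we have $\mult_pM<2$.}

(ii) {\it No subscheme $\Delta'\subset\Delta$ of pure dimension one without embedded points spans a three-dimensional subspace.}

{\bf Proof.} In each case we assume the contrary and find a pencil $|H-P|$ such that $\Sigma$ cuts out a single divisor on its general member $S$. This contradicts our assumption on $\Sigma$. By (G4), $\rho(S)\leqslant5$.

(i) Take $P=T_pV$. Then $p$ is a Du Val point of $S$; let $Z_p$ be its fundamental cycle on $\widetilde S$. By \cite{Ar}, ${\mathfrak m}_p\OO_{\widetilde S}=\OO(-Z_p)$, and the direct image of $\OO(-2Z_p)$ is ${\mathfrak m}_p^2$. So the sections of $H-2Z_p$ are the linear forms on $\langle S\rangle$ that vanish on $T_pS=P$. Thus $|H-2Z_p|$ consists of one divisor $D$. If $\mult_pM\geqslant2$, the pull back of $\Sigma$ to $\widetilde S$ lies in $2nZ_p+|nD|$. By Lemma 2.1 this is a single divisor.

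(ii) Take $P=\langle\Delta'\rangle$. The surface $S$ is non-singular at the generic points of $\Delta'$, so $\Delta'$ is a Weil divisor on $S$. If $\Delta'$ is double along $C$, the strict transform of $S$ contains $C'$. It follows that $\Sigma|_S\subset n\Delta'+|n(H-\Delta')|$. The system $|H-\Delta'|$ consists of one divisor $D_0$. Let $D$ be the sum of the strict transform of $D_0$ and all exceptional curves of $\widetilde S\to S$. Then $h^0(D)=1$, and Lemma 2.1 gives $h^0(S,nD_0)=1$. Q.E.D.\vspace{0.3cm}

{\bf 2.3. Non-planar curves.} We begin with the individual components of $\Delta$.

{\bf Proposition 2.2.} {\it Every crepant curve lies in a plane.}

{\bf Proof.} Let $C$ be a non-planar crepant curve of degree $d$ and arithmetic genus $g$. Intersecting two general members of $\Sigma$ gives $d\leqslant6$. By Proposition 2.1, $\dim\langle C\rangle\geqslant4$. So $d\geqslant4$, and Castelnuovo's bound gives $g\leqslant d-4$. By \cite{GLP}, a reduced irreducible curve of degree $d$ that spans $\PP^r$ has a $(d+2-r)$-regular ideal sheaf. Hence ${\cal I}_C(d-2)$ is globally generated.

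Suppose that $C$ is a local complete intersection. The exceptional divisor $E$ of its blow up is a $\PP^1$-bundle over $C$, and the symbolic powers of ${\cal I}_C$ are the ordinary ones. So the strict transform of $M$ is mobile of class $H-E$. The class $(d-2)H-E$ is nef. We have $H\cdot E^2=-d$ and $E^3=-(d+2g-2)$, whence
$$
0\leqslant(H-E)^2\cdot\bigl((d-2)H-E\bigr)=(d-2)(6-d)-d+2g-2 .
$$
For $d=4,5,6$ the right hand side is at most $-2$, a contradiction.

Otherwise $C$ has a point $p$ of multiplicity $e\geqslant3$, since double points of curves are planar. Blowing up $p$ lowers the arithmetic genus by at least $e-1$. So $d=6$, $g=2$, $e=3$, and the strict transform $C^+$ is a non-singular rational curve. Blow up $p$ on $V$ and then $C^+$, with exceptional divisors $G$ and $E$. The surface $G$ is the blow up of a plane in a subscheme of length 3, and such a subscheme is cut out by cubics. Hence $-\frac72G-E$ is ample over $V$, and $kH-\frac72G-E$ is ample for large $k$. The normal bundle of $C^+$ has degree $-2$. With $\nu=\mult_pM$ we obtain
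$$
0\leqslant(H-\nu G-E)^2\cdot\left(kH-\tfrac72G-E\right)=-\tfrac72\nu^2+6\nu-\tfrac72 .
$$
The last expression is negative for every real $\nu$. Q.E.D.\vspace{0.3cm}

{\bf 2.4. Conics and cubics.} A plane curve of degree at least 2 in $\Delta$ leaves no room for anything outside its plane.

{\bf Proposition 2.3.} {\it Suppose that $\Delta$ contains a reduced curve $C$ of degree $\geqslant2$ lying in a plane $P$. Then $\Delta$ is reduced and lies in $P$.}

{\bf Proof.} In the notation of Lemma 1.1, let $N$ be the mobile part of $M|_R$. The fixed part is supported on $\Gamma$ and contains $C$. We claim that $N^2\leqslant\frac12$.

If $C=\Gamma$, then $F-N$ is numerically equivalent to an effective divisor, so $N^2\leqslant(N\cdot F)\leqslant F^2=0$. Otherwise $\Gamma=C+L$ and $H-C=F+L$, where $L$ is a line, $L^2=-2$ and $(F\cdot L)=1$. The class $\Lambda=F+\frac12L$ is nef, $\Lambda^2=\frac12$, and $(N\cdot\Lambda)\leqslant((F+L)\cdot\Lambda)=\frac12$. The Hodge index theorem proves the claim. Consequently $N$ has no base point of multiplicity $\geqslant1$.

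Let $B\not\subset P$ be a crepant curve. If $\pi_P$ is not constant on $B$, then $R$ meets $B$ outside $P$, and this produces such a base point. If $\pi_P$ is constant on $B$, then $C\cup B$ spans a three-dimensional subspace, contrary to Proposition 2.1. So all crepant curves lie in $P$.

Suppose that $\Delta$ is double along a component $B$ of $\Gamma$, and let $B'\subset E_B$ be the corresponding section. Blow up $B$ near its general point. Then $\pi_P$ becomes regular and maps the fibres of $E_B$ onto lines. The strict transform $R^+\cong R$ cuts out a moving curve on $E_B$, so the strict transform of $M$ restricts to $N$ on $R^+$. If $\pi_P$ is not constant on $B'$, a point of $R^+\cap B'$ is a base point of $N$ of multiplicity $\geqslant1$. If $\pi_P$ is constant on $B'$, the members of $|H-P|$ that contain the double structure form a pencil. Then $C$ and the double structure together span a three-dimensional subspace. Both cases are impossible. Q.E.D.\vspace{0.3cm}

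{\bf 2.5. Lines.} If Proposition 2.3 does not apply, the crepant curves are pairwise disjoint lines. Two disjoint lines span a three-dimensional subspace, so there is at most one of them. It remains to exclude a double line.

{\bf Proposition 2.4.} {\it The scheme $\Delta$ is not a double line.}

{\bf Proof.} Assume that $\Delta$ is the double structure on $L$ given by a section $L'\subset E_L$. Put $\Lambda=H-E_L$. The strict transform of $M$ on $Y_L$ has class $\Lambda$ and multiplicity 1 along $L'$. Hence
$$
0<(\Lambda\cdot L')\leqslant\Lambda^3=2 ,
$$
and $\pi_L(L')\subset\PP^3$ is a line or a conic. If it is a line, then $\Delta$ spans a three-dimensional subspace, which is excluded. So it is a conic and $(\Lambda\cdot L')=2$. Exactly one surface $S^+\in|\Lambda|$ contains $L'$; it is the strict transform of a hyperplane section $S\supset L$.

The divisor $K_{Y_L}+S^+$ is the pull back of $K_V+S$. By adjunction and its inversion \cite[5.50, 5.51]{KM}, the surface $S^+$ is normal with at most Du Val points, and its minimal resolution is $\widetilde S$. Let $\overline S\to\PP^2$ be the Stein factorization of $\pi_L|_{S^+}$. A curve contracted by $\widetilde S\to\overline S$ is either exceptional over $S$, or lies in a plane together with $L$. So these are $(-2)$-curves of degree at most 2. They span a negative definite lattice, and $\rho(S)\leqslant6$, so there are at most five of them.

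A general member of $\Sigma$ cuts out on $S^+$ a divisor $nL'+D\sim n\Lambda$ with $D\geqslant0$. Since $(\Lambda\cdot D)=2n-2n=0$, the divisor $D$ is contracted on $\overline S$. So $L'-\Lambda$ is a torsion class on $\overline S$, and it is zero by Lemma 2.2. Thus a non-zero section of $\Lambda|_{S^+}$ vanishes on $L'$. As $H^1(Y_L,\OO)=0$, it lifts to $Y_L$ and gives a second surface in $|\Lambda|$ through $L'$. This is a contradiction. Q.E.D.

We have shown that the crepant divisors over curves are the divisors $E_{C_i}$ for the components of the reduced plane curve $\Delta$.

\section{Crepant divisors over points}

This section completes the proof of Theorem 0.3 by showing that the centre of a crepant divisor is never a point. Fix $p\in V$ and general members $D_1,D_2\in\Sigma$. Let
$$
Z=\frac1{n^2}(D_1\cdot D_2).
$$
This is an effective 1-cycle of degree 6 with rational coefficients.\vspace{0.3cm}

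{\bf 3.1. Three estimates.} The first estimate bounds the coefficient of a line in $Z$.

{\bf Lemma 3.1.} {\it Let $L\subset V$ be a line through $p$. Let $\beta$ be its coefficient in $Z$, and $\mu=\mult_LM$. Let $2\theta$ be the sum of the multiplicities of $M$ at $p$ and at the infinitely near point $p'$ in the direction of $L$. Then}
$$
\beta\leqslant6-2\mu-\mu^2-2(\theta-\mu)^2 .
$$

{\bf Proof.} Let $Z_E$ be the part of the self-intersection of the strict transform of $M$ on $Y_L$ that lies in $E_L$. Then $\beta=\mu^2+d$, where $d$ is the degree of $Z_E$ over $L$. A general surface $S\in|H-E_L|$ is non-singular and meets $E_L$ in a section, so it maps isomorphically onto its image in $V$. We have $M|_S=\mu L+N$, where $N$ is mobile. By (\ref{line}), $N^2=6-2\mu-2\mu^2$.

A horizontal component of $Z_E$ of class $x\sigma+y\ff$ meets $S$ in $x+y\geqslant x$ points, none of which lies over $p$. So these components contribute at least $d$ to $N^2$ away from $p$. Let $n_0,n_1$ be the multiplicities of $N$ at $p$ and $p'$. Restricting to $S$ the total transform of $M$ under the two point blow ups, we get $n_0+n_1\geqslant2\theta-2\mu\geqslant0$. The contribution of $p$ to $N^2$ is thus at least $n_0^2+n_1^2\geqslant2(\theta-\mu)^2$. Adding the two contributions proves the lemma. Q.E.D.

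{\bf Lemma 3.2.} {\it Let $P\subset T_pV$ be a plane through $p$, and $R\in|H-P|$ a general surface. Write $M|_R=\sum\mu_i\Gamma_i+N$, where the $\Gamma_i$ are the curves in $P\cap V$ and $N$ is mobile. Put $s=\sum\mu_i\mult_p\Gamma_i$. Then
$$
0\leqslant N^2\leqslant\tfrac{13}2-3s .
$$
If $\Gamma_1$ and $\Gamma_2$ are lines through $p$, then $N^2\leqslant\frac{13}2-3s-\frac32(\mu_1-\mu_2)^2$.}

{\bf Proof.} The surface $R$ is a non-singular K3 surface. Both equations of $V$, restricted to $P$, vanish to order at least 2 at $p$. By Lemma 1.1 and (G2), the union of the $\Gamma_i$ consists of at most two lines through $p$, or is a reduced cubic with a double point at $p$.

For a triangle with $p=\Gamma_1\cap\Gamma_2$ we have $\Gamma_i^2=-2$ and $(\Gamma_i\cdot\Gamma_j)=1$ for $i\neq j$. This gives
$$
N^2=\tfrac{13}2-3s-\tfrac32(\mu_1-\mu_2)^2-\tfrac12(s-1-2\mu_3)^2 .
$$
The same formula covers the case of at most two lines, with the missing coefficients set to zero. For a line $\Gamma_1$ and a conic $\Gamma_2$ we get $N^2=6-3s+u-2u^2$, where $u=\mu_1-\mu_2$. For an irreducible cubic we get $N^2=6-3s$. Q.E.D.

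{\bf Lemma 3.3.} {\it If $C\subset V$ is an irreducible curve that is not a line, then $\mult_pC\leqslant\frac23\deg C$.}

{\bf Proof.} In affine coordinates with origin $p$, write the equations of $V$ as sums of homogeneous parts, $q_1+q_2$ and $c_1+c_2+c_3$. On $V$ the polynomials $q_1$, $c_1$ and $c_1+c_2$ vanish at $p$ to orders at least 2, 2 and 3. If one of them is non-zero on $C$, the claim follows from B\'ezout's theorem. Otherwise all five forms vanish on $C$. Then the cone over $C$ with vertex $p$ is a surface in $V\cap T_pV$, which is impossible. Q.E.D.\vspace{0.3cm}

{\bf 3.2. The sequence of blow ups.} Assume that there is a crepant divisor $E$ with centre $p$. Starting from $V_0=V$, let $V_i\to V_{i-1}$ be the blow up of the centre $B_{i-1}$ of $E$. Denote its exceptional divisor by $E_i$, and stop when $E_J=E$. Among the crepant divisors with centre $p$ choose one with the least $J$.

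Let $B_0=p,\dots,B_{l-1}$ be the centres that are points; the later ones are curves. Put $\delta_i=2$ for $i\leqslant l$ and $\delta_i=1$ for $i>l$. Let $\nu_i$ be the multiplicity of the strict transform of $M$ along $B_{i-1}$. For $i\leqslant l$ let $m_i$ be that of the strict transform of $Z$. Both sequences are non-increasing, and $\nu_1<2$ by Proposition 2.1.

For $i>j$ draw an arrow $i\to j$ if $B_{i-1}$ lies on the strict transform of $E_j$. Let $w_i$ be the number of paths from $J$ to $i$, with $w_J=1$. Since $E$ is crepant,
\begin{equation}\label{NF}
\sum_{i=1}^Jw_i(\nu_i-\delta_i)=0 .
\end{equation}
The terms with $i\leqslant l$ are negative, so $J>l$.

We need the inequality of counting multiplicities \cite[Chapter 2, Proposition 2.4]{Pu13}. It says that if non-negative numbers $r_1,\dots,r_l$ satisfy $r_i\geqslant\sum_{l\geqslant j\to i}r_j$ for all $i<l$, then
\begin{equation}\label{count}
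\sum_{i=1}^lr_im_i\geqslant\sum_{i=1}^lr_i\nu_i^2+r_l\sum_{i=l+1}^J\nu_i^2 .
\end{equation}\vspace{0.1cm}

{\bf 3.3. The case $l\geqslant2$.} Erase all arrows from vertices $i>l$ to vertices $j\leqslant l$, except for $l+1\to l$. Let $r_i$ be the number of paths from $J$ to $i$ in the new graph. Then $r_i=w_i$ for $i>l$, and $r_i\leqslant w_i$ for $i\leqslant l$. Put
$$
a=\sum_{i=1}^lr_i,\qquad b=\sum_{i=1}^Jr_i,\qquad t=\frac ab\in(0,1).
$$
Only the weights of negative terms in (\ref{NF}) have decreased, so $\sum r_i\nu_i\geqslant a+b$.

We have $r_l=r_{l+1}\geqslant r_i$ for $i>l$, and $r_i=\sum_{l\geqslant j\to i}r_j$ for $i<l$. By (\ref{count}) and the Cauchy--Schwarz inequality,
$$
\sum_{i=1}^lr_im_i\geqslant\sum_{i=1}^Jr_i\nu_i^2\geqslant\frac{(a+b)^2}b .
$$
Since $l\geqslant2$, we also have $r_1\leqslant a/2$. By monotonicity, $\sum r_im_i\leqslant\frac a2(m_1+m_2)$ and $\sum r_i\nu_i\leqslant\frac b2(\nu_1+\nu_2)$. Therefore
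$$
m_1+m_2\geqslant\frac{2(1+t)^2}t,\qquad\theta=\frac{\nu_1+\nu_2}2\geqslant1+t .
$$

Let $L\subset\PP^5$ be the line through $p$ in the direction $B_1$, and $\beta\geqslant0$ its coefficient in $Z$. Intersect any other component of $Z$ with a general hyperplane through $L$. This shows that the sum of its multiplicities at $B_0$ and $B_1$ does not exceed its degree. So $m_1+m_2\leqslant2\beta+(6-\beta)$, and
$$
\beta\geqslant2t+\frac2t-2>0 .
$$
In particular, $L\subset V$. Lemma 3.1 gives
$$
\beta\leqslant7-(1+\mu)^2-2(\theta-\mu)^2\leqslant7-\tfrac23(1+\theta)^2\leqslant7-\tfrac23(2+t)^2 .
$$
Comparing the two bounds and multiplying by $3t$, we obtain $2t^3+14t^2-19t+6\leqslant0$. However, for $0<t<1$
$$
2t^3+14t^2-19t+6=\left(t-\tfrac35\right)^2\left(2t+\tfrac{82}5\right)+\frac{12-5t}{125}>0 .
$$
So the case $l\geqslant2$ does not occur.\vspace{0.3cm}

{\bf 3.4. The case $l=1$.} The numbers $e_i=a(E_i)-\ord_{E_i}M$ satisfy
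$$
e_i=\delta_i-\nu_i+\sum_{i\to j}e_j .
$$
By the choice of $E$, we have $e_J=0$ and $e_i>0$ for $i<J$. Hence
$$
1<\nu_J\leqslant\dots\leqslant\nu_1<2 .
$$
It follows that $B_1$ is a line in $E_1\cong\PP^2$, and that each later centre has degree 1 over the previous one. An arrow $i\to j$ with $i\geqslant j+2$ would force $j+2\to j$, and hence $\nu_j\geqslant\nu_{j+1}+\nu_{j+2}>2$. So the graph is a chain, and (\ref{NF}) becomes $\sum\nu_i=J+1$. By (\ref{count}),
$$
6\geqslant m_1\geqslant\sum\nu_i^2\geqslant\frac{(J+1)^2}J ,
$$
so that $J=2$ or $J=3$.

Let $P\subset T_pV$ be the plane through $p$ whose tangent directions form $B_1$. We use the notation of Lemma 3.2, which gives $s\leqslant\frac{13}6$. The strict transform of $R$ contains $B_1$, so $\mult_p(M|_R)\geqslant\nu_1+\nu_2$. If $J=2$, then $\mult_pN\geqslant3-s>0$, and
$$
(3-s)^2\leqslant N^2\leqslant\tfrac{13}2-3s .
$$
This inequality has no real solutions. Therefore $J=3$.

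The surface $E_2$ is ${\mathbb F}_2$, and its negative section $\sigma_2$ is cut out by the strict transform of $E_1$. The strict transform of $M$ restricts to the class $\nu_2\sigma_2+(\nu_1+\nu_2)\ff$ on $E_2$. The section $B_2\neq\sigma_2$ has class $\sigma_2+c\ff$ with $c\geqslant2$. We get $c\nu_3\leqslant\nu_1+\nu_2=4-\nu_3$, so $c=2$, and $B_2$ is disjoint from $\sigma_2$.

Take local coordinates $z_1,z_2,z_3$ at $p$ with $B_1=\{z_3=0\}$. The sections disjoint from $\sigma_2$ are cut out by the strict transforms of the surfaces $z_3=q(z_1,z_2)$, where $q$ is a quadratic form. After replacing $z_3$ by $z_3-q$, the valuation $\ord_E$ becomes the monomial one with weights $(1,1,3)$. We have $\ord_EM=4$.\vspace{0.3cm}

{\bf 3.5. End of the proof of Theorem 0.3.} Call a line $L\subset V$ through $p$ {\it osculating} if $z_3|_L$ vanishes at $p$ to order at least 3. Such lines lie in $P$, so by (G2) there are at most two of them. Let $\beta_*$ be the sum of their coefficients in $Z$.

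On the weighted blow up of $p$ with weights $(1,1,3)$ we have $E^3=\frac13$, and $-E$ is ample on $E$. The strict transform of $M$ has class $H-4E$. So the strict transform of $Z$ has intersection number at least $\frac{16}3$ with $E$. For an irreducible curve $C$ this intersection number is the sum of
$$
\min\left(\ord z_1,\ \ord z_2,\ \tfrac13\ord z_3\right)
$$
over the branches of $C$ at $p$. For an osculating line it equals 1, and for any other line it is at most $\frac23$. For the remaining curves it is at most $\frac23\deg C$, by Lemma 3.3. Thus $\beta_*+\frac23(6-\beta_*)\geqslant\frac{16}3$, that is,
\begin{equation}\label{four}
\beta_*\geqslant4 .
\end{equation}

{\bf Lemma 3.4.} {\it Let $L$ be an osculating line and $\mu=\mult_LM$. Let $x\in E_L$ be the point over $p$ given by the plane $P$. Then $\mu\geqslant\frac34$. If $x\notin\sigma$, then $\mu\geqslant1$.}

{\bf Proof.} Make a linear change of $z_1,z_2$, and then subtract suitable power series in $z_1$ from $z_2$ and $z_3$, so that $L=\{z_2=z_3=0\}$. Since $L$ is osculating, $\ord_E$ is still monomial with weights $(1,1,3)$. All monomials $z_1^iz_2^jz_3^k$ in the equation of a general $D\in\Sigma$ satisfy $i+j+3k\geqslant4n$.

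The curve that the strict transform of $D$ cuts out on $E_L$ is given by the monomials with $j+k=\mu n$. In the coordinates $z_1$ and $u=z_3/z_2$ at $x$ they become $z_1^iu^k$, where
$$
i+2k\geqslant(4-\mu)n,\qquad k\leqslant\mu n .
$$
So this curve contains the fibre over $p$ with multiplicity at least $(4-3\mu)n$. Its multiplicity at $x$ is at least $(4-2\mu)n$. By (\ref{line}), its intersection number with the nef class $\sigma+\ff$ is $(1+\mu)n$. Hence $4-3\mu\leqslant1+\mu$. If $x\notin\sigma$, the curves of class $\sigma+\ff$ through $x$ form a pencil without fixed components, and so $4-2\mu\leqslant1+\mu$. Q.E.D.

By Lemmas 3.1 and 3.4, the coefficient of an osculating line in $Z$ is at most $6-\frac32-\frac9{16}<4$. In view of (\ref{four}), there are exactly two osculating lines. Number them as $\Gamma_1$ and $\Gamma_2$ in Lemma 3.2, so that $s=\mu_1+\mu_2$. Let $n_0$ be the multiplicity of $N$ at $p$, and $n_i$ its multiplicity at the infinitely near point in the direction of $\Gamma_i$.

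Use the coordinates of the last proof for $L=\Gamma_1$. Then $z_1,z_2$ are local coordinates on $R$; give them the weights 1 and 2. The function $z_3|_R$ vanishes on $\Gamma_1=\{z_2=0\}$ and has order at least 2 at $p$, so its weight is at least 3. Hence $M|_R$ has weighted order at least 4. The weighted orders of $\Gamma_1$, $\Gamma_2$ and $N$ are $2$, $1$ and $n_0+n_1$. Together with the same argument for $\Gamma_2$, this gives
$$
n_0+n_1\geqslant4-2\mu_1-\mu_2,\qquad n_0+n_2\geqslant4-\mu_1-2\mu_2 .
$$
So $2n_0+n_1+n_2\geqslant8-3s>0$. By the Cauchy--Schwarz inequality,
$$
N^2\geqslant n_0^2+n_1^2+n_2^2\geqslant\frac{(8-3s)^2}6=\frac{13}2-3s+\frac{(3s-5)^2}6 .
$$
Comparing this with Lemma 3.2, we find $\mu_1=\mu_2=\frac56$. In particular, $\mult_{\Gamma_i}M\leqslant\mu_i<1$ for $i=1,2$. By Lemma 3.4, for each of the two lines the direction of the other one lies on the negative section $\sigma$. This contradicts (G3).

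Thus no crepant divisor has a point as its centre. Together with \S 2, this proves Theorem 0.3, and hence Theorems 0.1 and 0.2.

\end{document}
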